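\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Prob}[The]{Problem}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cF}{{\cal F}}
\newcommand{\gr}{\mathrm{gr}}
\begin{document}

\begin{center}
{\Large\bf Compact Complex Manifolds with Maximally Non-degenerate Fr\"olicher Spectral Sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We determine, in every dimension $n\geq 3$, which differentials of the Fr\"olicher spectral sequence can be non-zero on a compact complex manifold. They are exactly those that neither start nor end at a corner of the Hodge diamond. In particular, the classical bound $E_n=E_\infty$ is optimal for every $n\geq 3$. We also construct, for every $r\geq 2$, page-$r$-$\partial\bar\partial$-manifolds that are not page-$(r-1)$-$\partial\bar\partial$-manifolds, answering a question of Popovici, Stelzig and Ugarte. These are balanced, sGG and deformation equivalent to $\partial\bar\partial$-manifolds. All our examples are families of complex tori over curves.}

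\vspace{1ex}

\noindent Mathematics subject classification (2020): 32C35, 32G05, 32J18, 53C55.

\section{Introduction}

The Fr\"olicher spectral sequence [Fr\"o55] links the Dolbeault cohomology of a compact complex manifold to its De Rham cohomology. It degenerates at $E_1$ on K\"ahler manifolds, on Fujiki {\it class} ${\cal C}$ manifolds and on all surfaces, so its differentials are basic invariants in the classification of the remaining manifolds.

In their programme on deformation limits of {\it class} ${\cal C}$ manifolds, Popovici and Ugarte [PU18] introduced the sGG manifolds, characterised them by a relation between these two cohomologies and showed that they need not have $E_1=E_\infty$. We do not prove here the closedness conjecture that motivates their programme (see [Li26] and [LS26] for recent progress). We settle instead two general problems about how far the two cohomologies can be from each other.

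\begin{Prob}\label{Prob:1} In a given dimension $n$, which differentials of the Fr\"olicher spectral sequence can be non-zero? In particular, how late can the degeneration occur?
\end{Prob}

\begin{Prob}\label{Prob:2} How late can the degeneration occur if the De Rham cohomology has a Hodge decomposition?
\end{Prob}

\noindent{\it Reminder of a few definitions}

\vspace{1ex}

Let $X$ be a connected compact complex manifold with $\dim_\C X=n$. The {\bf Fr\"olicher spectral sequence} of $X$ is associated with the filtration of the smooth forms by the spaces $F^p=\bigoplus_{i\geq p}C^\infty_{i,\,\bullet}(X,\,\C)$. It starts at $E_1^{p,\,q}=H^{p,\,q}_{\bar\partial}(X,\,\C)$, converges to $H^\bullet_{DR}(X,\,\C)$ and has differentials
$$d_r^{p,\,q}:E_r^{p,\,q}\longrightarrow E_r^{p+r,\,q-r+1},\qquad r\geq 1.$$

The De Rham cohomology is {\bf pure} if $H^k_{DR}=\bigoplus_{p+q=k}F^pH^k_{DR}\cap\overline{F^qH^k_{DR}}$ for all $k$. Following [PSU20], $X$ is a {\bf page-$r$-$\partial\bar\partial$-manifold} if its De Rham cohomology is pure and $E_{r+1}=E_\infty$. The case $r=0$ is that of the usual $\partial\bar\partial$-manifolds ([DGMS75]).

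The manifold $X$ is {\bf balanced} if it carries a Hermitian metric $\omega$ with $d\omega^{n-1}=0$. It is {\bf sGG} if all its Gauduchon metrics are strongly Gauduchon. By [PU18, Theorem 1.6], the latter property is equivalent to $b_1=2h^{0,\,1}_{\bar\partial}$.

\vspace{2ex}

\noindent{\it Earlier work}

\vspace{1ex}

Griffiths and Harris [GH78] noted that no manifold with $E_2\neq E_\infty$ was known. Examples were then given by Pittie [Pit89] and by Cordero, Fern\'andez and Gray [CFG91], who reached $d_2\neq0$ in dimension $4$ and $d_3\neq 0$ in dimension $6$. Threefolds with $d_2\neq 0$ appear in [CFGU97]. Bigalke and Rollenske [BR14] obtained $d_r\neq 0$ for every $r\geq 2$, on a nilmanifold of dimension $4r-2$. Stelzig [Ste22] gave further constructions in his study of the universal linear relations between cohomological invariants, and asked for $n$-folds with a non-zero differential $d_{n-1}$ starting in bidegree $(0,\,n-2)$ or $(0,\,n-1)$.

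As for Problem \ref{Prob:2}, Popovici, Stelzig and Ugarte [PSU20] gave page-$1$-$\partial\bar\partial$-manifolds that are not $\partial\bar\partial$-manifolds and asked whether their hierarchy is also strict for $r\geq 2$. We are not aware of an earlier solution to either problem.

\vspace{2ex}

\noindent{\it Results obtained in this paper}

\vspace{1ex}

$(1)$\, The bidegrees $(0,\,0)$, $(n,\,0)$, $(0,\,n)$ and $(n,\,n)$ will be called {\it corners}.

\begin{Def}\label{Def:adm} The differential $d_r^{p,\,q}$ is {\bf admissible} in dimension $n$ if $(p,\,q)$ and $(p+r,\,q-r+1)$ both lie in $\{0,\dots,n\}^2$ and neither is a corner.
\end{Def}

It is well known that the other differentials always vanish. We show that there is no further restriction.

\begin{The}\label{The:main} Let $n\geq 3$ and $r\geq 1$. The following statements are equivalent:

\vspace{1ex}

\noindent $(i)$\, $d_r^{p,\,q}$ is admissible in dimension $n$;

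\noindent $(ii)$\, $d_r^{p,\,q}\neq 0$ on some compact complex manifold of dimension $n$;

\noindent $(iii)$\, $d_r^{p,\,q}\neq 0$ on some compact balanced manifold of dimension $n$.
\end{The}

Since all differentials vanish when $n\leq 2$, this answers Problem \ref{Prob:1} in every dimension. We do not determine the possible ranks of the differentials. No $d_r$ with $r\geq n$ is admissible, whereas $d_{n-1}^{0,\,n-2}$ and $d_{n-1}^{0,\,n-1}$ are, so we get

\begin{Cor}\label{Cor:sharp} Let $n\geq 3$. Every compact complex $n$-fold has $E_n=E_\infty$ and there are balanced ones with $E_{n-1}\neq E_\infty$.
\end{Cor}

$(2)$\, Our answer to Problem \ref{Prob:2} is that the degeneration can occur arbitrarily late, even within the sGG class.

\begin{The}\label{The:page} For every $r\geq 2$, there is a holomorphic family $(X_t)_{t\in\C}$ of compact {\bf balanced sGG} manifolds of dimension $2r+1$ such that:

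\vspace{1ex}

\noindent $(i)$\, for $t\neq 0$, $X_t$ is a page-$r$-$\partial\bar\partial$-manifold but not a page-$(r-1)$-$\partial\bar\partial$-manifold;

\noindent $(ii)$\, $X_0$ is a page-$1$-$\partial\bar\partial$-manifold;

\noindent $(iii)$\, $X_0$ is also the central fibre of a holomorphic family over a disc whose other fibres are $\partial\bar\partial$-manifolds.
\end{The}

The examples are non-polarised families of tori over a curve, a source of non-K\"ahler manifolds that goes back to Blanchard and Atiyah (see [Ati58]). Most of them are obtained from the torus bundles of Nakamura [Nak75] by letting the complex structure of the fibre vary. The main idea is the following. The Gauss-Manin connection lowers the Hodge filtration of the fibres by at most one step. When the monodromy is hyperbolic, the connection can be inverted, and its {\it inverse} can lower the filtration by many steps at once. This produces long differentials in small dimensions. The differentials $d_3$ on fourfolds need a separate construction, with unipotent monodromy over a curve of higher genus.

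\vspace{2ex}

\noindent{\bf Notation.} If $F$ is a subspace of a vector space $W$, then $F^p\Lambda W$ is the span of the exterior products having at least $p$ factors in $F$, and $\gr^p=F^p/F^{p+1}$. Thus $\gr^p\Lambda^{p+j}W=\Lambda^pF\otimes\Lambda^j(W/F)$. The same notation is used for vector bundles.

\section{Admissible differentials and families of tori}\label{section:general}

In this section we reduce Theorem \ref{The:main} to a short list of cases and describe the manifolds that will realise them.

\subsection{Reduction to the smallest dimension}

Serre duality persists on all the pages of the spectral sequence (see [Ste21] or [Mil20]). Consequently, on any compact complex $n$-fold,
\begin{equation}\label{eqn:duality}
\mbox{rank}\,d_r^{p,\,q}=\mbox{rank}\,d_r^{n-p-r,\,n-q+r-1}.
\end{equation}

\begin{Lem}\label{Lem:reduction} Theorem \ref{The:main} holds if each of the following differentials is non-zero on some compact balanced manifold of the indicated dimension:

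\vspace{1ex}

\noindent $(a)$\, $d_1^{1,\,0}$, $d_1^{1,\,1}$, $d_1^{0,\,1}$ and $d_1^{0,\,2}$ in dimension $3$;

\noindent $(b)$\, $d_r^{0,\,r-1}$ and $d_r^{0,\,r}$ in dimension $r+1$, for every $r\geq 2$.
\end{Lem}

\noindent{\it Proof.} The implication $(iii)\Rightarrow(ii)$ is trivial. Holomorphic functions are constant, so every differential starting at $(0,\,0)$ vanishes. A $d$-exact holomorphic $n$-form $u$ satisfies $\int_Xu\wedge\bar u=0$, hence is zero, so every differential ending at $(n,\,0)$ vanishes. The other two corners follow from (\ref{eqn:duality}). This proves $(ii)\Rightarrow(i)$.

To prove $(i)\Rightarrow(iii)$, fix $r$ and label $d_r^{p,\,q}$ by the point $(p,\,q-r+1)$ of the lattice rectangle $R_n=[0,\,n-r]\times[0,\,n-r+1]$. The non-admissible points of $R_n$ are the vertices $(n-r,\,0)$ and $(0,\,n-r+1)$ if $r\geq 2$, and all four vertices if $r=1$. The smallest dimension to consider is $n_0=\max(3,\,r+1)$. There, the admissible differentials are those listed in $(a)$ or $(b)$ and their duals under (\ref{eqn:duality}).

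If $E$ is an elliptic curve, the K\"unneth formula shows that the spectral sequence of $X\times E$ is the sum of four copies of that of $X$, shifted by the elements of $\{0,1\}^2$. Moreover, $X\times E$ is balanced if $X$ is. It remains to check that for $n>n_0$ every admissible point $P$ of $R_n$ is such a shift of an admissible point of $R_{n-1}$. If $P$ is a vertex, take the corresponding vertex of $R_{n-1}$. If not, $P$ is a shift of each of two adjacent points of $R_{n-1}$, and these cannot both be non-admissible. \hfill $\Box$

\vspace{2ex}

Non-zero differentials will be detected as follows.

\begin{Lem}\label{Lem:survival} In a complex with a finite decreasing filtration, let $\psi\in F^p$ have degree $k$ and satisfy $d\psi\in F^{p+r}$. If $d_s^{p,\,k-p}=0$ for all $s\geq r$, then $\psi+F^{p+1}$ contains a closed element.
\end{Lem}

\noindent{\it Proof.} The element $\psi$ defines a class in $E_r^{p,\,k-p}$. Since $d_r$ vanishes on it, $d\psi\in d(F^{p+1})+F^{p+r+1}$. After changing $\psi$ by an element of $F^{p+1}$, we thus have $d\psi\in F^{p+r+1}$. We repeat this until the filtration is exhausted. \hfill $\Box$

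\subsection{Families of tori over a curve}\label{subsection:tori}

Let $C$ be a compact Riemann surface and let $L$ be a local system of lattices of rank $2m$ on $C$. The complex vector bundle $\cW$ with fibres $\mbox{Hom}(L_c,\,\C)$ has a conjugation and a flat connection $\nabla$. Suppose given a subbundle $\cF\subset\cW$ such that
\begin{equation}\label{eqn:F}
\cF\ \mbox{is preserved by}\ \nabla^{0,\,1}\qquad\mbox{and}\qquad\cW=\cF\oplus\overline{\cF}.
\end{equation}

Let $\pi:X=(L\otimes\R)/L\to C$ be the associated flat bundle of real tori. Through its local flat trivialisations, forms on $C$ with values in $\Lambda\cW$ are forms on $X$, and $d$ acts on them as $\nabla$. We declare the $(1,\,0)$-forms on $X$ to be spanned by those of $C$ and by $\cF$. By (\ref{eqn:F}), the differential of a section of $\cF$ has no $(0,\,2)$-component, so this almost complex structure is integrable. Thus $X$ is a compact complex manifold of dimension $m+1$ and $\pi$ is a holomorphic submersion. Its fibre over $c$ is a complex torus whose cohomology is $\Lambda\cW_c$, with Hodge filtration $F^\bullet\Lambda\cW_c$.

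\begin{Lem}\label{Lem:balanced} The manifold $X$ is balanced.
\end{Lem}

\noindent{\it Proof.} (Compare [Mic82].) Let $v$ be the flat section of $\Lambda^{2m}\cW$ giving volume $1$ to the fibres. Choose a real section $\omega_0$ of $\cF\wedge\overline{\cF}$ that is positive on the fibres, and rescale it by a function on $C$ so that $\omega_0^m=v$. If $\omega_C$ is an area form on $C$, then $\omega=\omega_0+\omega_C$ is a Hermitian metric and $\omega^m=v+m\,\omega_C\wedge\omega_0^{m-1}$. The first term is closed since $v$ is flat, and the second since $C$ carries no non-zero $3$-form. \hfill $\Box$

\section{A finite model over an elliptic curve}\label{section:model}

In this section we turn the spectral sequence of certain families of tori into linear algebra.

Let $T$ be a real torus of dimension $2m$, let $W$ be the space of constant complex $1$-forms on $T$ and let $M$ be a linear automorphism of $T$. Fix $\lambda\in\C^\star$ with $|\lambda|\neq 1$, an endomorphism $H$ of $W$ and an $m$-dimensional subspace $F\subset W$ such that:

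\vspace{1ex}

\noindent $(C1)$\, $H$ is diagonalisable with integer eigenvalues, called {\it weights}, and commutes with $M^\star$;

\noindent $(C2)$\, $\sigma:=\lambda^HM^\star$ is diagonalisable, preserves $F$ and has no eigenvalue in $\lambda^\Z\setminus\{1\}$ on $\Lambda W$;

\noindent $(C3)$\, for every $w\in\C^\star$, the subspace $w^HF$ contains no non-zero real form.

\vspace{1ex}

We extend $H$ to $\Lambda W$ as a derivation. Put $\gamma(w,\,x)=(\lambda w,\,Mx)$ and
$$X=(\C^\star\times T)/\langle\gamma\rangle\stackrel{\pi}{\longrightarrow}E=\C^\star/\lambda^\Z,\qquad\theta=dw/w.$$
For $\xi\in\Lambda W$, the form $\widetilde\xi:=w^H\xi$ on $\C^\star\times T$ satisfies
\begin{equation}\label{eqn:tilde}
\gamma^\star\widetilde\xi=\widetilde{\sigma\xi},\qquad d\widetilde\xi=\theta\wedge\widetilde{H\xi}.
\end{equation}
Hence the spaces $w^HF$ define a subbundle $\cF$ over $E$ that satisfies (\ref{eqn:F}), and $X$ is a compact balanced manifold of dimension $m+1$.

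Let $U=(\Lambda W)^\sigma$ be the space of $\sigma$-invariants. By (\ref{eqn:tilde}),
$$K=\Lambda(\theta,\,\bar\theta)\otimes U,\qquad d=\theta\wedge H,$$
embeds in the De Rham complex of $X$. The embedding respects the filtrations if $U$ is filtered by $F^\bullet\Lambda W$ and $\theta$, $\bar\theta$ have filtration degrees $1$, $0$. The next statement is in the spirit of the computations for solvmanifolds in [Nak75] and [AK17].

\begin{Prop}\label{Prop:model} This embedding induces an isomorphism on $E_r$ for all $r\geq 1$.
\end{Prop}

\noindent{\it Proof.} It suffices to treat $r=1$. A $\sigma$-stable subquotient $N$ of $\Lambda W$ defines a holomorphic bundle ${\cal N}$ on $E$, whose sections are the $N$-valued functions $g$ such that $\sigma g(\lambda w)=g(w)$. It is a sum of line bundles of degree $0$, one for each eigenvalue of $\sigma$. Such a line bundle is trivial if the eigenvalue lies in $\lambda^\Z$ and has no cohomology otherwise. By $(C2)$,
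\begin{equation}\label{eqn:E}
H^0(E,\,{\cal N})=N^\sigma,\qquad H^1(E,\,{\cal N})=\bar\theta\otimes N^\sigma.
\end{equation}

For $\xi\in F^p\Lambda^{p+j}W$, the $(p,\,j)$-component of $\widetilde\xi$ is $\bar\partial$-closed modulo $\theta$, by (\ref{eqn:tilde}). When $\xi$ runs through lifts of a basis of $\gr^p\Lambda^{p+j}W$, these components give a basis of $H^{p,\,j}_{\bar\partial}$ of every fibre. By Grauert's base change theorem, $R^j\pi_\star\Omega^p_{X/E}$ is therefore the bundle associated with $N=\gr^p\Lambda^{p+j}W$. Since $E$ is a curve, the Leray spectral sequence of $\pi$ degenerates, and (\ref{eqn:E}) shows that
$$\Lambda(\bar\theta)\otimes\gr^pU\longrightarrow H^\bullet(X,\,\Omega^p_{X/E})$$
is an isomorphism for all $p$. Finally, the exact sequence of complexes
$$0\longrightarrow\theta\wedge\Lambda(\bar\theta)\otimes\gr^{p-1}U\longrightarrow\gr^pK\longrightarrow\Lambda(\bar\theta)\otimes\gr^pU\longrightarrow 0,$$
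whose outer terms have zero differential, maps to the Dolbeault complexes of
$$0\longrightarrow\theta\wedge\Omega^{p-1}_{X/E}\longrightarrow\Omega^p_X\longrightarrow\Omega^p_{X/E}\longrightarrow 0.$$
The five lemma completes the proof. \hfill $\Box$

\vspace{2ex}

Thus the spectral sequence of $X$ consists of two copies of that of the two-term complex $U\to\theta\wedge U$, the second copy being shifted by $(0,\,1)$. By a {\it summand} of degree $k$ we shall mean an $H$-stable subspace $S\subset U^k$ with an $H$-stable complement $S'$ in $U^k$ such that $F^pU^k=F^pS\oplus F^pS'$ for all $p$. It gives a direct summand of the spectral sequence.

\begin{Lem}\label{Lem:summand} Let $S$ be a summand of degree $k$ on which $H$ is invertible. Suppose that $F^pS=S$ and $F^{p+r}S=0$.

\vspace{1ex}

\noindent $(i)$\, $S$ contributes nothing to $E_\infty$ and nothing to $d_s$ for $s>r$.

\noindent $(ii)$\, If $H^{-1}\xi\notin F^{p+1}S$ for some $\xi\in F^{p+r-1}S$, then $d_r^{p,\,k-p}\neq 0$ and $d_r^{p,\,k-p+1}\neq 0$ on $X$.
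\end{Lem}

\noindent{\it Proof.} The complex $S\to\theta\wedge S$ is acyclic and its non-zero graded pieces have filtration degrees between $p$ and $p+r$. This gives $(i)$. In $(ii)$, the element $\psi=H^{-1}\xi$ satisfies $d\psi=\theta\wedge\xi\in F^{p+r}$. The only closed element of $S$ is $0$, which is not in $\psi+F^{p+1}S$. So $d_r^{p,\,k-p}\neq 0$ by $(i)$ and Lemma \ref{Lem:survival}. The second copy gives $d_r^{p,\,k-p+1}\neq 0$. \hfill $\Box$

\section{The differentials $d_r$ for $r\neq 3$}\label{section:hyperbolic}

In this section we realise all the differentials listed in Lemma \ref{Lem:reduction} except those with $r=3$. We take $\lambda=(3+\sqrt5)/2$, an eigenvalue of $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

\begin{Def} A {\bf block} of dimension $m$ is a triple $(W,\,H,\,F)$ in which $W$ is the complexification of a real vector space of dimension $2m$, $H$ is a real diagonalisable endomorphism with non-zero integer weights, opposite weights have equal multiplicities, and $F\subset W$ is an $m$-dimensional subspace satisfying $(C3)$.
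\end{Def}

For a block, $\lambda^{-H}$ is conjugate over $\R$ to a direct sum of powers of $A$. It is therefore of the form $M^\star$ for an automorphism $M$ of a torus. Then $\sigma=\mbox{Id}$, so Section \ref{section:model} applies with $U=\Lambda W$. Since $H$ is real, it is enough to check $(C3)$ when $|w|=1$. Direct sums of blocks are blocks, and $H$ may be replaced with $NH$ for any integer $N\geq 1$.

We need three blocks. Below, $x_s$ is a real form of weight $s$, while $e_\pm$ and their conjugates $\bar e_\pm$ have weight $\pm1$.
$$\begin{array}{lll}
 & \mbox{basis of }W & \mbox{basis of }F\\[1ex]
B_1: & e_\pm,\ \bar e_\pm & e_++e_-,\quad \bar e_-\\[0.5ex]
B_2: & x_{\pm1},\ x_{\pm3} & f_1=x_3+x_1+ix_{-1},\quad f_2=x_{-3}+ix_1+x_{-1}\\[0.5ex]
B_3: & e_\pm,\ \bar e_\pm,\ x_{\pm2} & x_2+\bar e_+,\quad e_++e_-,\quad \bar e_-+ix_{-2}
\end{array}$$

\begin{Lem}\label{Lem:blocks} $(i)$\, $B_1$, $B_2$, $B_3$ are blocks of dimensions $2$, $2$, $3$.

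\noindent $(ii)$\, In $B_2$ and $B_3$, the map $F\to W/F$ induced by $H$ is an isomorphism.

\noindent $(iii)$\, In $B_2$, we have $H^{-j}f_1\notin F$ for all $j\geq 1$.
\end{Lem}

\noindent{\it Proof.} $(i)$\, Let $|w|=1$. In $B_1$, an element of $w^HF$ has no $\bar e_+$-component. If it is real, it has no $e_+$-component either, so it is a multiple of $\bar e_-$ and hence zero.

In $B_2$, omitting the wedge signs, the $2$-form $\Omega=w^H(f_1\wedge f_2)$ equals
$$x_3x_{-3}+2x_1x_{-1}+iw^4x_3x_1+iw^{-4}x_{-1}x_{-3}+w^2x_3x_{-1}+w^{-2}x_1x_{-3}.$$
Therefore
$$\Omega\wedge\overline\Omega=(4+w^8+w^{-8}-w^4-w^{-4})\,x_3x_{-3}x_1x_{-1}.$$
The coefficient is $4c^2-2c+2>0$, where $c=\mbox{Re}\,w^4$. This proves $(C3)$.

In $B_3$, suppose that
$$a(w^2x_2+w\bar e_+)+b(we_++w^{-1}e_-)+c(w^{-1}\bar e_-+iw^{-2}x_{-2})$$
is real. Then $\rho:=aw^2$ is real. Comparing the coefficients of $e_+$ and $\bar e_+$ gives $b=\rho$, and comparing those of $e_-$ and $\bar e_-$ gives $c=\rho w^2$. The coefficient of $x_{-2}$ is then $i\rho$, so $\rho=0$.

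$(ii)$\, In $B_2$, the forms $x_1,x_{-1}$ give a basis of $W/F$ and
$$Hf_1-3f_1=-2x_1-4ix_{-1},\qquad Hf_2+3f_2=4ix_1+2x_{-1}.$$
The determinant is $-20$. In $B_3$, the basis of $W$ splits into three pairs, each made of two vectors of different weights, and $F$ is spanned by the sums of these pairs. The claim follows.

$(iii)$\, The form $H^{-j}f_1-3^{-j}f_1$ is a combination of $x_1$ and $x_{-1}$ in which $x_1$ has coefficient $1-3^{-j}\neq 0$. \hfill $\Box$

\begin{Prop}\label{Prop:r1} On the threefold defined by $B_1$, the differentials $d_1^{1,\,0}$, $d_1^{1,\,1}$, $d_1^{0,\,1}$ and $d_1^{0,\,2}$ are non-zero.
\end{Prop}

\noindent{\it Proof.} Apply Lemma \ref{Lem:summand} with $r=k=1$, first to $S=\C\bar e_-$ with $p=1$, then to $S=\C\bar e_+$ with $p=0$. \hfill $\Box$

\begin{Prop}\label{Prop:r} For $r=2$ and for every $r\geq 4$, there is a compact balanced manifold of dimension $r+1$ on which $d_r^{0,\,r-1}\neq 0$ and $d_r^{0,\,r}\neq 0$.
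\end{Prop}

\noindent{\it Proof.} Put $k=r-2$. Since $k\neq 1$, there is a block $(W',\,H',\,F')$ of dimension $k$ which is a (possibly empty) sum of copies of $B_2$ and $B_3$. Let $\xi'$ generate $\Lambda^kF'$ and let
$$\ell:\Lambda^kW'\longrightarrow\Lambda^k(W'/F')\simeq\C$$
be the projection. The function $\ell(e^{sH'}\xi')$ is the determinant of the map $F'\to W'/F'$ induced by $e^{sH'}$. By $(ii)$ of Lemma \ref{Lem:blocks}, it vanishes to order exactly $k$ at $s=0$. In other words,
\begin{equation}\label{eqn:order}
\ell(H'^j\xi')=0\quad\mbox{for }0\leq j<k,\qquad\ell(H'^k\xi')\neq 0.
\end{equation}

Write $B_2=(W_2,\,H_2,\,F_2)$ and, for a large integer $N$, consider the block
$$(W,\,H,\,F)=(W_2,\,NH_2,\,F_2)\oplus(W',\,H',\,F').$$
It has dimension $r$, so it defines a balanced manifold of dimension $r+1$. The space $S=W_2\otimes\Lambda^kW'$ is a summand of degree $r-1$ with $F^0S=S$ and $F^rS=0$, and $\xi=f_1\otimes\xi'$ lies in $F^{r-1}S$. For $N$ large, $H$ is invertible on $S$, with
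$$H^{-1}=\sum_{j\geq 0}(-1)^jN^{-j-1}\,H_2^{-j-1}\otimes H'^j.$$
By (\ref{eqn:order}), the image of $H^{-1}\xi$ in $\gr^0S\simeq W_2/F_2$ is
$$(-1)^kN^{-k-1}\,\ell(H'^k\xi')\,[H_2^{-k-1}f_1]+O(N^{-k-2}).$$
This is non-zero for $N$ large, by $(iii)$ of Lemma \ref{Lem:blocks}. We conclude by Lemma \ref{Lem:summand} with $p=0$. \hfill $\Box$

\section{The differentials $d_3$ in dimension $4$}\label{section:four}

In this section we treat the remaining case by means of a family of $3$-dimensional tori and its dual family.

\begin{Prop}\label{Prop:r3} There are compact balanced fourfolds $X$ and $X^\vee$ such that $d_3^{0,\,2}\neq 0$ on $X$ and $d_3^{0,\,3}\neq 0$ on $X^\vee$.
\end{Prop}

Let $C$ be a smooth connected curve in the abelian surface $(\C/2\Z[i])^2$ whose class is a positive multiple of $i\,dz_1\wedge d\bar z_1+i\,dz_2\wedge d\bar z_2$. Let $\alpha$ and $\beta$ be the restrictions of $dz_1$ and $dz_2$ to $C$. Their periods lie in $2\Z[i]$ and, by the Lefschetz theorem, the classes of $\alpha,\beta,\bar\alpha,\bar\beta$ are linearly independent in $H^1_{DR}(C,\,\C)$. The choice of the class of $C$ gives $\int_C\alpha\wedge\bar\beta=0$, so there is a smooth $1$-form $\mu$ on $C$ such that
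$$d\mu=\alpha\wedge\bar\beta.$$

Let $\cW$ be the trivial smooth bundle on $C$ with frame $e_1,e_2,e_3,\bar e_1,\bar e_2,\bar e_3$ and the obvious conjugation. Put $\rho=e_1+\bar e_1$. We define a connection by
\begin{equation}\label{eqn:connection}
\nabla e_1=0,\quad\nabla e_2=\alpha\otimes\rho+\bar\beta\otimes e_1,\quad\nabla e_3=\alpha\otimes e_2+\mu\otimes e_1+\beta\otimes\bar e_1
\end{equation}
and by the conjugate equations. The subbundle $\cF=\langle e_1,e_2,e_3\rangle$ satisfies (\ref{eqn:F}).

\begin{Lem}\label{Lem:lattice} The connection $\nabla$ is flat. For a suitable choice of $\mu$, it comes from a local system of lattices.
\end{Lem}

\noindent{\it Proof.} On the universal cover of $C$, let $u$ and $v$ be primitives of $\alpha$ and $\beta$. The form $\bar v\alpha+\mu$ is closed; let $g$ be a primitive. By (\ref{eqn:connection}), the sections
$$\varepsilon_1=e_1,\qquad\varepsilon_2=e_2-u\rho-\bar ve_1,\qquad\varepsilon_3=e_3-u\varepsilon_2-\frac{u^2}{2}\rho-ge_1-v\bar e_1$$
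and their conjugates form a flat frame.

A deck transformation $\gamma$ acts by
$$\gamma^\star u=u+a,\qquad\gamma^\star v=v+b,\qquad\gamma^\star g=g+\bar bu+c,$$
where $a,b\in2\Z[i]$ and $c\in\C$ depend on $\gamma$. Modulo $\Z[i]$, the map $\gamma\mapsto c$ is a homomorphism. It lifts to a homomorphism into $\C$ because $H_1(C,\,\Z)$ is free. After subtracting from $\mu$ a closed form with these periods, we have $c\in\Z[i]$ for all $\gamma$. Now
$$\gamma^\star\varepsilon_2=\varepsilon_2-a\rho-\bar b\varepsilon_1,\qquad\gamma^\star\varepsilon_3=\varepsilon_3-a\varepsilon_2+\frac{a^2}{2}\rho+(a\bar b-c)\varepsilon_1-b\bar\varepsilon_1.$$
All the coefficients lie in $\Z[i]$, so the monodromy preserves the lattice spanned by the real and imaginary parts of the $\varepsilon_j$. We take for $L$ the dual local system. \hfill $\Box$

\begin{Lem}\label{Lem:flat} Every global flat section of $\Lambda^2\cW$ is a multiple of $e_1\wedge\bar e_1$.
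\end{Lem}

\noindent{\it Proof.} Give $e_j$ and $\bar e_j$ the level $j$, and add levels in exterior products. The connection form in (\ref{eqn:connection}) strictly lowers the level. The part that lowers it by exactly $1$ is $\alpha P+\bar\alpha\overline P+\beta Q+\bar\beta\,\overline Q$, where the derivations $P,\overline P,Q,\overline Q$ vanish on the frame except for
$$Pe_3=e_2,\quad Pe_2=\rho,\quad\overline P\bar e_3=\bar e_2,\quad\overline P\bar e_2=\rho,\quad Q\bar e_2=\bar e_1,\quad\overline Qe_2=e_1.$$

Let $s$ be the component of highest level of a non-zero flat section and let $s'$ be the component one level below. Then $s$ has constant coefficients and
$$ds'+\alpha\,Ps+\bar\alpha\,\overline Ps+\beta\,Qs+\bar\beta\,\overline Qs=0.$$
As $\alpha,\bar\alpha,\beta,\bar\beta$ are independent in cohomology, all four derivations kill $s$. We now exclude the levels $6$ to $3$.

\vspace{1ex}

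\noindent{\it Level} $6$. Here $s$ is a multiple of $e_3\wedge\bar e_3$, and $P(e_3\wedge\bar e_3)=e_2\wedge\bar e_3\neq 0$.

\noindent{\it Level} $5$. Here $s=e_3\wedge y+\bar e_3\wedge y'$ with $y,y'\in\langle e_2,\bar e_2\rangle$. The equations $Qs=\overline Qs=0$ give $y=y'=0$.

\noindent{\it Level} $4$. Here $s=e_3\wedge y+\bar e_3\wedge y'+c\,e_2\wedge\bar e_2$ with $y,y'\in\langle e_1,\bar e_1\rangle$. From $Qs=0$ we get $c=0$. Then $Ps=e_2\wedge y$ and $\overline Ps=\bar e_2\wedge y'$, so $y=y'=0$.

\noindent{\it Level} $3$. Here $s=e_2\wedge y+\bar e_2\wedge y'$ with $y,y'\in\langle e_1,\bar e_1\rangle$. We get $\rho\wedge y=e_1\wedge y=0$ and $\rho\wedge y'=\bar e_1\wedge y'=0$, so $y=y'=0$.

\vspace{1ex}

\noindent Only level $2$ remains, and it is spanned by $e_1\wedge\bar e_1$. \hfill $\Box$

\vspace{2ex}

\noindent{\it Proof of Proposition \ref{Prop:r3}.} Let $X$ be the fourfold associated with $(L,\,\cF)$ in $\S.$\ref{subsection:tori}. It is balanced by Lemma \ref{Lem:balanced}. Consider the section
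$$\psi=e_3\wedge e_1-\bar e_2\wedge\rho$$
of $\Lambda^2\cW$. Its $(0,\,2)$-component is $-\bar e_2\wedge\bar e_1\neq 0$. Since $\nabla\bar e_2=\bar\alpha\otimes\rho+\beta\otimes\bar e_1$, we find
$$\nabla\psi=\alpha\otimes e_2\wedge e_1+\beta\otimes\bar e_1\wedge e_1-\beta\otimes\bar e_1\wedge\rho=\alpha\otimes e_2\wedge e_1.$$
So $d\psi\in F^3$ on $X$. The differentials $d_s^{0,\,2}$ vanish for $s\geq 4$ for bidegree reasons. If $d_3^{0,\,2}$ vanished too, Lemma \ref{Lem:survival} would give a closed form in $\psi+F^1$. The classes of its restrictions to the fibres would form a flat section of $\Lambda^2\cW$ congruent to $\psi$ modulo $F^1\Lambda^2\cW$. This is impossible, since by Lemma \ref{Lem:flat} all the flat sections lie in $F^1\Lambda^2\cW$. Hence $d_3^{0,\,2}\neq 0$ on $X$.

Let $X^\vee$ be the balanced fourfold associated with the dual local system and the annihilator $\cF^\perp\subset\cW^\star$, which also satisfies (\ref{eqn:F}). Contraction with a flat volume element gives a flat isomorphism $\Lambda^2\cW\simeq\Lambda^4\cW^\star$ that maps $F^p\Lambda^2\cW$ onto $F^{p+1}\Lambda^4\cW^\star$. It takes $\psi$ to a $4$-form $\psi^\vee\in F^1$ on $X^\vee$ with $d\psi^\vee\in F^4$. Moreover, $\psi^\vee$ is not a section of $F^2\Lambda^4\cW^\star$, whereas all the flat sections are. Since $d_s^{1,\,3}=0$ for $s\geq 4$, the same argument gives $d_3^{1,\,3}\neq 0$ on $X^\vee$. By (\ref{eqn:duality}), $d_3^{0,\,3}\neq 0$ on $X^\vee$. \hfill $\Box$

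\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:main}.} Propositions \ref{Prop:r1}, \ref{Prop:r} and \ref{Prop:r3} provide all the manifolds required by Lemma \ref{Lem:reduction}. \hfill $\Box$

\section{Examples of page-$r$-$\partial\bar\partial$-manifolds}\label{section:page}

In this section we prove Theorem \ref{The:page}. We return to the setting of Section \ref{section:model}, but with a non-real $\lambda$. This leaves so few monodromy invariants that the De Rham cohomology becomes pure.

Let $A\in SL_2(\Z[i])$ have trace $\tau=1+i$ and eigenvalues $\lambda^{\pm1}$.

\begin{Lem}\label{Lem:lambda} We have $|\lambda|\neq 1$, and $\lambda/\bar\lambda$ is not a root of unity.
\end{Lem}

\noindent{\it Proof.} The numbers $|\lambda|^2+|\lambda|^{-2}$ and $\lambda/\bar\lambda+\bar\lambda/\lambda$ have sum $|\tau|^2=2$ and product $\tau^2+\bar\tau^2-4=-4$. So they equal $1+\sqrt5$ and $1-\sqrt5$, in this order. The first is not $2$. The second has a Galois conjugate outside $[-2,\,2]$. \hfill $\Box$

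\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:page}.} We proceed in four steps.

\vspace{1ex}

\noindent{\it Step} $1$: {\it the family.} Put $p_j=2^j$ for $1\leq j\leq r$. Then $p_j>p_1+\dots+p_{j-1}$, so no non-empty signed sum of distinct $p_j$'s vanishes. Choose $\zeta_1,\dots,\zeta_r\in\{-1,\,i\}$ with product $1$. (Take them all equal to $-1$ if $r$ is even. If $r$ is odd, take $\zeta_1=\zeta_2=i$ and the others equal to $-1$.)

Let $T=(\C^2/\Z[i]^2)^r$, viewed as a real torus, and let $M$ act on the $j$-th factor as $\zeta_jA^{p_j}$. On that factor, choose constant $\C$-linear forms $e_j^\pm$ with $A^\star e_j^\pm=\lambda^{\mp1}e_j^\pm$ and put $V_j=\langle e_j^+,e_j^-\rangle$. Give $e_j^\pm$ and $\bar e_j^\pm$ the weight $\pm p_j$. Then
\begin{equation}\label{eqn:sigma}
\sigma e_j^\pm=\zeta_j\,e_j^\pm,\qquad\sigma\bar e_j^\pm=\bar\zeta_j\,(\lambda/\bar\lambda)^{\pm p_j}\,\bar e_j^\pm.
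\end{equation}
For $t\in\C$, put $t_1=\dots=t_{r-1}=t$, $t_r=0$ and
$$F_t=\bigoplus_{j=1}^r\,\langle e_j^++t_je_j^-,\ \bar e_j^-\rangle.$$
Condition $(C1)$ is clear, $(C2)$ follows from (\ref{eqn:sigma}) because the eigenvalues have modulus $1$, and $(C3)$ is checked as for $B_1$. We obtain balanced manifolds $X_t$ of dimension $2r+1$. They form a holomorphic family since $w^HF_t$ is holomorphic in $(w,\,t)$.

\vspace{1ex}

\noindent{\it Step} $2$: {\it purity and the sGG property.} By (\ref{eqn:sigma}), Lemma \ref{Lem:lambda} and the choice of the $p_j$, a $\sigma$-invariant monomial contains, for each $j$, both or neither of $\bar e_j^\pm$. Put $\delta_j=e_j^+\wedge e_j^-$. Then $U$ is the direct sum, compatible with $H$ and the filtration, of those spaces
$$S=\bigotimes_{j=1}^r(S_j\otimes S_j'),\qquad S_j\in\{\C,\,V_j,\,\C\delta_j\},\quad S_j'\in\{\C,\,\C\bar\delta_j\},$$
on which the scalar $\sigma$ equals $1$.

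If $S_j=V_j$ for some $j$, all the weights of $S$ are non-zero, so $S$ does not contribute to $E_\infty$. Otherwise, $S$ is a line of weight $0$ spanned by a monomial in the $\delta_j$ and $\bar\delta_j$. These conjugate $2$-forms both lie in $F^1$, so they are of type $(1,\,1)$ on the covering $\C^\star\times T$ of $X_t$.

By Proposition \ref{Prop:model}, a basis of $E_\infty$ is therefore given by the products of the $M$-invariant monomials in the $\delta_j,\bar\delta_j$ with $1,\theta,\bar\theta,\theta\wedge\bar\theta$. These are closed forms of pure type, permuted up to sign by conjugation, and $F^pH^\bullet_{DR}$ is spanned by the classes of those of holomorphic degree at least $p$. Hence the De Rham cohomology of $X_t$ is pure.

Since no $\zeta_j$ equals $1$, we have $U^1=0$. So $b_1=2$ and $h^{0,\,1}_{\bar\partial}=1$, and $X_t$ is sGG.

\vspace{1ex}

\noindent{\it Step} $3$: {\it the page of degeneration.} When $t_j=0$, the splitting $V_j=\C e_j^+\oplus\C e_j^-$ is compatible with $H$ and the filtration. After splitting $V_r$, each summand has at most $r-1$ factors $V_j$. Part $(i)$ of Lemma \ref{Lem:summand} then gives $E_{r+1}=E_\infty$ on every $X_t$. For $t=0$ all the $V_j$ split, so $E_2=E_\infty$. This proves $(ii)$.

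Let $t\neq 0$. The space $S=V_1\otimes\dots\otimes V_{r-1}\otimes\C e_r^-$ is a summand of degree $r$, because $\zeta_1\cdots\zeta_r=1$. It satisfies $F^0S=S$ and $F^rS=0$, and $F^{r-1}S$ contains
$$\xi=(e_1^++te_1^-)\wedge\dots\wedge(e_{r-1}^++te_{r-1}^-)\wedge e_r^-.$$
All the weights of $S$ are negative, so $H^{-1}=-\int_0^\infty e^{sH}ds$ on $S$. As $e_j^+\equiv-te_j^-$ modulo $F_t$ for $j<r$, the image of $H^{-1}\xi$ in $\gr^0S$ is the class of $e_1^-\wedge\dots\wedge e_r^-$ multiplied by
$$-t^{r-1}\int_0^\infty e^{-p_rs}\prod_{j=1}^{r-1}\left(e^{-p_js}-e^{p_js}\right)ds.$$
The integrand has a constant sign, so this number is not zero. By Lemma \ref{Lem:summand}, $d_r^{0,\,r}\neq 0$ on $X_t$. This proves $(i)$.

\vspace{1ex}

\noindent{\it Step} $4$: {\it deforming $X_0$ to $\partial\bar\partial$-manifolds.} We vary the base curve, as Angella and Kasuya do for the Nakamura manifold in [AK17]. Since $w^HF_0=F_0$, the torus $T$ has a fixed complex structure for which $M$ is holomorphic, and $X_0$ is the member $\lambda'=\lambda$ of the holomorphic family
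$$Y_{\lambda'}=(\C^\star\times T)/\langle(w,\,x)\mapsto(\lambda'w,\,Mx)\rangle.$$
For $\lambda'$ in a small punctured disc about $\lambda$, no power $\lambda'^k$ with $k\neq 0$ is an eigenvalue of $M^\star$ on $\Lambda W$. Proposition \ref{Prop:model} then applies to $Y_{\lambda'}$ with $H=0$ and $\sigma=M^\star$, so $E_1=E_\infty$. By Lemma \ref{Lem:lambda}, $\lambda^a\bar\lambda^b$ is a root of unity only if $a=b=0$. Hence $U$ is spanned by the invariant monomials in the $\delta_j,\bar\delta_j$, and purity follows as in Step $2$. So $Y_{\lambda'}$ is a $\partial\bar\partial$-manifold. This proves $(iii)$. \hfill $\Box$

\begin{Rem}{\rm For $r=2$ there is an example in the smallest possible dimension if the sGG property is not required. Take a single factor, with $\zeta_1=1$ and $t_1=1$. The argument for purity in Step $2$ is unchanged. Lemma \ref{Lem:summand}, applied to $S=V_1$ and $\xi=e_1^++e_1^-$, gives $d_2^{0,\,1}\neq 0$. We thus get a page-$2$-$\partial\bar\partial$-threefold that is not a page-$1$-$\partial\bar\partial$-manifold.}
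\end{Rem}

\vspace{2ex}

\noindent{\bf References}

\vspace{1ex}

{\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AK17]\, D. Angella, H. Kasuya --- {\it Cohomologies of Deformations of Solvmanifolds and Closedness of Some Properties} --- North-West. Eur. J. Math. {\bf 3} (2017), 75-105.

[Ati58]\, M. F. Atiyah --- {\it Some Examples of Complex Manifolds} --- Bonn. Math. Schr. {\bf 6} (1958).

[BR14]\, L. Bigalke, S. Rollenske --- {\it Erratum to: The Fr\"olicher Spectral Sequence Can Be Arbitrarily Non-degenerate} --- Math. Ann. {\bf 358} (2014), 1119-1123.

[CFG91]\, L. A. Cordero, M. Fern\'andez, A. Gray --- {\it The Fr\"olicher Spectral Sequence for Compact Nilmanifolds} --- Illinois J. Math. {\bf 35} (1991), 56-67.

[CFGU97]\, L. A. Cordero, M. Fern\'andez, A. Gray, L. Ugarte --- {\it A General Description of the Terms in the Fr\"olicher Spectral Sequence} --- Diff. Geom. Appl. {\bf 7} (1997), 75-84.

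[DGMS75]\, P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245-274.

[Fr\"o55]\, A. Fr\"olicher --- {\it Relations between the Cohomology Groups of Dolbeault and Topological Invariants} --- Proc. Nat. Acad. Sci. USA {\bf 41} (1955), 641-644.

[GH78]\, Ph. Griffiths, J. Harris --- {\it Principles of Algebraic Geometry} --- Wiley (1978).

[Li26]\, M.-L. Li --- {\it Smooth Limits of Compact K\"ahler Manifolds with Vanishing First Chern Class, I} --- arXiv:2611.11925.

[LS26]\, K. Liu, Y. Shen --- {\it Families of Compact Complex Manifolds with a K\"ahler Fibre} --- arXiv:2612.03350.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[Mil20]\, A. Milivojevi\'c --- {\it Another Proof of the Persistence of Serre Symmetry in the Fr\"olicher Spectral Sequence} --- Complex Manifolds {\bf 7} (2020), 141-144.

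[Nak75]\, I. Nakamura --- {\it Complex Parallelisable Manifolds and Their Small Deformations} --- J. Diff. Geom. {\bf 10} (1975), 85-112.

[Pit89]\, H. V. Pittie --- {\it The Nondegeneration of the Hodge-de Rham Spectral Sequence} --- Bull. Amer. Math. Soc. {\bf 20} (1989), 19-22.

[PSU20]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-page Hodge Theory of Compact Complex Manifolds} --- arXiv:2001.02313.

[PU18]\, D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- Proc. London Math. Soc. {\bf 116} (2018), 1161-1186; arXiv:1407.5070.

[Ste21]\, J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. {\bf 104} (2021), 956-988.

[Ste22]\, J. Stelzig --- {\it On Linear Combinations of Cohomological Invariants of Compact Complex Manifolds} --- Adv. Math. {\bf 407} (2022), 108560.

}

\end{document}
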